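\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Fourier frames, Pisot numbers and algebraic units]{Fourier Frames on Cantor Sets Scaled by Pisot Numbers and Algebraic Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-similar measure on the line with contraction ratio $1/\theta$, integer digits, equal weights and no overlap. We show that the existence of a Fourier frame for $\mu$ is tied to coincidences modulo $1$ between digit sums in positive and negative powers of $\theta$.

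If some power of $\theta$ is a quadratic unit, then $\mu$ has no frame of exponentials, weighted or not, whatever the digits. For any irrational Pisot number $\theta$, the same holds once the dimension of $\mu$ exceeds an explicit threshold smaller than $1$. On the other hand, the measure with $N$ consecutive digits has a Fourier frame for every Salem number $\theta\ge 8N$, and for all large powers of every unit that is not a root of a quadratic or complex cubic unit.
\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

A probability measure $\mu$ on $\R$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis of exponential functions. Jorgensen and Pedersen \cite{JP98} found that the Cantor measure with scale $4$ is spectral and that the middle-third Cantor measure is not. Spectrality is a rigid property: the Cantor measure $\mu_{\theta,N}$ with scale $\theta$ and $N$ consecutive digits is spectral only when $\theta$ is an integer multiple of $N$ \cite{Dai12,DHL14}.

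Frames \cite{DS52} are more flexible, and Strichartz \cite{Str00} asked whether the middle-third Cantor measure has a frame of exponentials. Behind this question lies the general problem of deciding which self-similar measures have one. Under a no overlap condition the weights have to be equal \cite{DL14}. Outside the self-similar class, there are singular measures which have Fourier frames without being spectral \cite{LW17}.

One line of attack goes through the Cuntz algebras. Parseval frames of weighted exponentials were obtained by dilation in \cite{PW17,DR18}, and Christoffersen, Dutkay, Picioroaga and Weber \cite{CDPW22} derived them from a general theory of row co-isometries. These constructions start from an integer scale and an isometric matrix of weighted exponentials. The isometry condition says that certain zeros of the mask polynomial give a Parseval frame for the mean-zero functions of one digit.

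Strichartz's question was answered in the negative by de Dios Pont, Liehr and Taylor \cite{DLT26}, who treated all odd integer scales. Fu, Song and Wang \cite{FSW26} covered the roots of odd integers, and Fu and Wang \cite{FW26} obtained non-existence results for consecutive digits. Wang \cite{Wan26} excluded the range $\theta<N$; see also \cite{WT26}. To our knowledge, in every earlier equal-weight example without overlap and without frames, some power of $\theta$ is an integer. This suggests that divisibility could be the only obstruction.

In this paper we show that it is not. There is a second obstruction, which comes from the Galois conjugates of $\theta$. It rules out frames for scales such as $1+\sqrt2$ and $2+\sqrt3$ with \emph{every} integer digit set without overlap. It also rules them out for every irrational Pisot scale when the dimension is close to $1$. We complement this with an existence theorem which applies to Salem numbers and to large powers of most other units. As a result, for one and the same scale, frames can exist in small dimension and fail to exist in large dimension (Example \ref{ex3}).

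As in \cite{DLT26}, we test a hypothetical frame on functions of very distant digits. In the limit the frame concentrates on the zeros of the mask, which gives a partial converse to the isometry condition of \cite{CDPW22}. Our main new step is to show that these zeros cannot carry enough mass if many digit sums agree modulo $1$. In the other direction, if no such coincidences occur, we assemble a frame from the zeros by means of Riesz products.

We do not classify all pairs $(\theta,N)$. The cases left open are described in Remark \ref{remopen}.

Section 2 fixes the notation and Section 3 contains the statements. The proofs are in Section 4 and the examples in Section 5.

\section{Preliminaries and notations}

\begin{definition}\label{def1}
Let $\theta>1$ and let $B\subset\Z$ be a finite set with $N=|B|\geq2$. We denote by $\mu_{\theta,B}$ the distribution of
$$x=\sum_{k\geq1}\epsilon_k\theta^{-k},$$
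where the digits $\epsilon_k$ are independent and uniform in $B$. Its support $X$ is the attractor of the maps $\tau_b(x)=(x+b)/\theta$, $b\in B$. The measure has \emph{no overlap} if $\tau_b(X)\cap\tau_{b'}(X)$ is a null set for $b\neq b'$. For $B=\{0,\dots,N-1\}$ we write $\mu_{\theta,N}$. This measure has no overlap when $\theta>N$, and its dimension is then $\log N/\log\theta$.

The \emph{mask} is the function $m(z)=\frac1N\sum_{b\in B}z^b$ on the unit circle.
\end{definition}

If there is no overlap, the digits are almost surely determined by $x$. So we identify $L^2(\mu_{\theta,B})$ with the space of square integrable functions of $(\epsilon_k)$. It also follows that distinct words of the same length have distinct sums $\sum_k\epsilon_k\theta^{-k}$.

\begin{definition}\label{def2}
Let $e(t)=e^{2\pi it}$ and $e_\lambda(x)=e(\lambda x)$. Following \cite{DHW14}, a positive Borel measure $\Gamma$ on $\R$ is a \emph{frame measure} for $\mu$ if there are $A_1,A_2>0$ such that
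\begin{equation}\label{eqframe}
A_1\|f\|^2\leq\int|\ip{f}{e_\lambda}|^2\,d\Gamma(\lambda)\leq A_2\|f\|^2,\quad(f\in L^2(\mu)).
\end{equation}
If $\Gamma$ is the counting measure of a set $\Lambda$, then $\{e_\lambda:\lambda\in\Lambda\}$ is a \emph{Fourier frame}. General atomic measures $\Gamma$ correspond to frames of weighted exponentials.
\end{definition}

\begin{theorem}[\cite{FS19}]\label{thFS}
Let $\Psi$ be a bounded measurable map from a $\sigma$-finite measure space, with measurable singletons, into a separable Hilbert space. Suppose $\int|\ip f{\Psi(t)}|^2\,dt$ lies between two positive multiples of $\|f\|^2$, for all $f$. Then there is a sequence $(t_n)$ such that $(\Psi(t_n))$ is a frame.
\end{theorem}

A frame of unit vectors repeats each vector a bounded number of times, so repetitions can be deleted. Hence a probability measure with a $\sigma$-finite frame measure has a Fourier frame.

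\begin{definition}\label{def3}
A \emph{unit} is an algebraic integer whose inverse is an algebraic integer. A cubic unit is called \emph{complex} if it has non-real conjugates. A real algebraic integer $\theta>1$ is a \emph{Pisot number} if its other conjugates have modulus less than $1$. It is a \emph{Salem number} if they have modulus at most $1$, with equality for at least one of them; in this case $1/\theta$ is a conjugate of $\theta$.

For an irrational Pisot number with other conjugates $\theta_2,\dots,\theta_d$, define $\kappa=\kappa(\theta)$ by
$$\max_{i\geq2}|\theta_i|=\theta^{-\kappa}.$$
Since the norm of $\theta$ is a non-zero integer, $0<\kappa\leq1$.
\end{definition}

\begin{definition}\label{def4}
For $\beta>1$, let $R_\ell(\beta,B)$ be the number of distinct values modulo $1$ of the sums
$$\sum_{j=-\ell}^{\ell}w_j\beta^j,\quad(w_j\in B).$$
The digit $w_0$ plays no role, so $R_\ell(\beta,B)\leq N^{2\ell}$.

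We say that $\theta$ is \emph{$N$-independent} if, for finitely supported integer sequences $(c_j)_{j\in\Z\setminus\{0\}}$ with $|c_j|\leq2N-2$,
$$\sum_{j\neq0}c_j\theta^j\in\Z\quad\mbox{implies}\quad c_j=0\mbox{ for all }j.$$
In other words, the sums $\sum_{j\neq0}w_j\theta^j$ with digits in $\{0,\dots,2N-2\}$ are distinct modulo $1$.
\end{definition}

\section{Main Results}

The first theorem says that a frame can exist only if the trivial bound on $R_\ell$ is nearly attained.

\begin{theorem}\label{th1}
Suppose $\mu_{\theta,B}$ has no overlap. Let $r\geq1$ be an integer, and assume that $\beta=\theta^r$ is algebraic and has a conjugate of modulus less than $1$. If $\mu_{\theta,B}$ has a frame measure, then there is $c>0$ such that
$$R_\ell(\beta,B)\geq c\,\frac{N^{2\ell}}{\ell},\quad(\ell\geq1).$$
\end{theorem}

\begin{theorem}\label{th2}
Suppose $\mu_{\theta,B}$ has no overlap, and that one of the following holds:
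\begin{enumerate}
\item[(a)] some power of $\theta$ is a quadratic unit;
\item[(b)] $\theta$ is an irrational Pisot number and $\dfrac{\log N}{\log\theta}>\dfrac1{1+\kappa(\theta)}$.
\end{enumerate}
Then $\mu_{\theta,B}$ has no frame measure. In particular it has no Fourier frame and no frame of weighted exponentials.
\end{theorem}

In the absence of coincidences modulo $1$, frames do exist.

\begin{theorem}\label{th3}
Let $\theta>N\geq2$. If $\theta$ is $N$-independent, then $\mu_{\theta,N}$ has a Fourier frame. This is the case if $\theta$ is algebraic and its minimal polynomial has three roots $z_1,z_2,z_3$ with
\begin{equation}\label{eqthree}
|z_1|\geq8N\max(1,|z_2|),\qquad|z_3|\leq\frac1{8N}\min(1,|z_2|).
\end{equation}
\end{theorem}

Together these results decide the behavior of the large powers of all units, apart from one family.

\begin{theorem}\label{th4}
Let $\theta>1$ be a unit, no power of which is a complex cubic unit, and let $N\geq2$. If some power of $\theta$ is quadratic, then $\mu_{\theta^r,N}$ has no Fourier frame for any integer $r$ with $\theta^r>N$. Otherwise $\mu_{\theta^r,N}$ has a Fourier frame for all sufficiently large integers $r$.
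\end{theorem}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\mu=\mu_{\theta,B}$ and let $\Gamma$ satisfy \eqref{eqframe}. Give the countable group $G=\Z[\beta,\beta^{-1}]$ the discrete topology. Its dual $\widehat G$ is compact and metrizable. For $\chi\in\widehat G$ and $j\in\Z$ put $z_j=z_j(\chi)=\chi(\beta^j)$.

For a finite set $W\subset\Z$, a word $w\in B^W$ and a function $F$ on $B^W$, define
$$s(w)=\sum_{j\in W}w_j\beta^j,\qquad\widehat F(\chi)=N^{-|W|}\sum_wF(w)\chi(s(w)),$$
and $\|F\|^2=N^{-|W|}\sum_w|F(w)|^2$. Since there is no overlap, $s$ is one-to-one on $B^W$.

We first describe what the frame looks like at very distant digits.

\begin{lemma}\label{lem1}
There are finite positive measures $\Gamma_W$ on $\widehat G$, one for each finite $W\subset\Z$, with the following properties.
\begin{enumerate}
\item[(i)] $A_1\|F\|^2\leq\int|\widehat F|^2\,d\Gamma_W\leq A_2\|F\|^2$ for all $F$. Moreover $\Gamma_W(\widehat G)\geq A_1N^{|W|}$.
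\item[(ii)] If $W\subset W'$, then $\Gamma_W=\prod_{j\in W'\setminus W}|m(z_j)|^2\cdot\Gamma_{W'}$.
\item[(iii)] The set where $m(z_k)\neq0$ for all $k\in W$ has $\Gamma_W$-measure at most $A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in\R$ and $n\geq1$, define $\chi_{\lambda,n}\in\widehat G$ by $\chi_{\lambda,n}(\gamma)=e(-\lambda\beta^{-n}\gamma)$. Let $n>\max W$. A function $F$ on $B^W$ gives the element $f=F\big((\epsilon_{r(n-j)})_{j\in W}\big)$ of $L^2(\mu)$, and $\|f\|=\|F\|$. By the independence of the digits,
$$\ip f{e_\lambda}=\widehat F(\chi_{\lambda,n})\,\Pi_{W,n}(\lambda),\qquad\Pi_{W,n}(\lambda)=\prod_{k\geq1,\ k\notin r(n-W)}m(e(-\lambda\theta^{-k})).$$
Let $\Gamma_{W,n}$ be the image of $|\Pi_{W,n}|^2\,\Gamma$ under $\lambda\mapsto\chi_{\lambda,n}$. These measures satisfy the frame inequalities in (i), and they satisfy (ii) for large $n$. If $F$ is $N^{|W|/2}$ times the indicator of one word, then $\|F\|=1$ and $|\widehat F|^2=N^{-|W|}$. So the mass of $\Gamma_{W,n}$ lies between $A_1N^{|W|}$ and $A_2N^{|W|}$.

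Choose a subsequence of $n$ along which $\Gamma_{W,n}$ has a weak limit $\Gamma_W$ for every $W$. All the functions in (i) and (ii) are continuous, so these properties pass to the limit.

The measure $\Gamma_{\emptyset,n}$ is the image of $|\ip1{e_\lambda}|^2\,d\Gamma(\lambda)$, which does not depend on $n$ and has mass at most $A_2$. For each $\lambda$, the character $\chi_{\lambda,n}$ tends to the trivial character. By dominated convergence, $\Gamma_\emptyset$ is a point mass at the trivial character, of size at most $A_2$. Now $\Gamma_\emptyset=\prod_{k\in W}|m(z_k)|^2\cdot\Gamma_W$ and $m(1)=1$. This gives (iii).
\end{proof}

Thus almost all the mass of $\Gamma_W$ lies on the sets $\{z_k=\zeta\}$ with $m(\zeta)=0$. On such a set, words whose sums differ by an integer multiple of $\beta^k$ give proportional characters. The next lemma turns this into a bound for the mass.

\begin{lemma}\label{lem2}
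Let $k\in W\subset W'$ and $|\zeta|=1$. Call $w,w'\in B^{W'}$ equivalent if $s(w)-s(w')\in\beta^k\Z$. Suppose there are $R$ classes, and that no class contains more than $M$ words with the same restriction to $W$. Then
$$\Gamma_W(\{z_k=\zeta\})\leq A_2MR\,N^{|W|-|W'|}.$$
\end{lemma}

\begin{proof}
Let $Z=\{z_k=\zeta\}$. Pick a word $w^C$ in each class $C$. For $w\in C$, let $u(w)=\zeta^t$, where $s(w)-s(w^C)=t\beta^k$. Then
\begin{equation}\label{eqprop}
\chi(s(w))=u(w)\chi(s(w^C)),\quad(\chi\in Z,\ w\in C).
\end{equation}
For $y\in B^W$, let $F_y$ be the indicator of the set of words in $B^{W'}$ that restrict to $y$. Let $n(C,y)\leq M$ be the number of these words in $C$. We have $|\widehat F_y|^2=N^{-2|W|}\prod_{j\in W'\setminus W}|m(z_j)|^2$. So, by Lemma \ref{lem1}(ii),
$$\int_Z|\widehat F_y|^2\,d\Gamma_{W'}=N^{-2|W|}\,\Gamma_W(Z).$$
Now spread $F_y$ evenly over each class:
$$H_y(w)=\frac{\overline{u(w)}}{|C|}\sum_{w'\in C}u(w')F_y(w'),\quad(w\in C).$$
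By \eqref{eqprop}, $\widehat H_y=\widehat F_y$ on $Z$. The upper frame inequality for $H_y$ gives
$$N^{-2|W|}\,\Gamma_W(Z)\leq A_2\|H_y\|^2\leq A_2N^{-|W'|}\sum_C\frac{n(C,y)^2}{|C|}\leq A_2MN^{-|W'|}\sum_C\frac{n(C,y)}{|C|}.$$
Sum over the $N^{|W|}$ words $y$ and use $\sum_yn(C,y)=|C|$.
\end{proof}

Fix $\ell\geq1$ and let $W=\{1,\dots,2\ell+1\}$. For $k\in W$ put $W'=W\cup\{k-\ell,\dots,k+\ell\}$. Adding one position multiplies the number of classes by at most $N$. Therefore, in Lemma \ref{lem2},
$$R\leq R_\ell(\beta,B)\,N^{|W'|-(2\ell+1)}=R_\ell(\beta,B)\,N^{|W'|-|W|}.$$

Next we bound $M$. Let $D=\max B-\min B$. If $w,w'$ are equivalent and agree on $W$, then
$$t=\sum_{j\in W'\setminus W}(w_j-w'_j)\beta^{j-k}$$
is an integer. The set $W'\setminus W$ lies entirely on one side of $k$. If it lies to the left, then $|t|\leq D/(\beta-1)$. If it lies to the right, we replace $\beta$ by a conjugate $\beta'$ with $|\beta'|<1$. This does not change $t$, so $|t|\leq D/(1-|\beta'|)$. Since $s$ is one-to-one, $w$ and $t$ determine $w'$. Hence $M$ can be taken independent of $\ell$ and $k$.

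Lemma \ref{lem2} now gives $\Gamma_W(\{z_k=\zeta\})\leq A_2MR_\ell(\beta,B)$ for all $k\in W$ and all $\zeta$. The mask has at most $D$ zeros on the unit circle. With Lemma \ref{lem1}(i) and (iii), we obtain
$$A_1N^{2\ell+1}\leq\Gamma_W(\widehat G)\leq A_2+(2\ell+1)DA_2M\,R_\ell(\beta,B).$$
Since $R_\ell(\beta,B)\geq1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Theorem \ref{th1}, it suffices to show that $R_\ell(\beta,B)N^{-2\ell}$ decays exponentially for a suitable power $\beta$ of $\theta$.

(a) Squaring if necessary, choose $\beta=\theta^r$ to be a quadratic unit of norm $1$. Its conjugate is $\beta^{-1}<1$, and $\beta^j+\beta^{-j}\in\Z$ for all $j$. Therefore
$$\sum_{j=-\ell}^\ell w_j\beta^j\equiv\sum_{j=1}^\ell(w_j-w_{-j})\beta^j\pmod 1.$$
It follows that $R_\ell(\beta,B)\leq|B-B|^\ell\leq(N^2-N+1)^\ell$.

(b) Take $\beta=\theta$, let $d$ be its degree, and put $b=\lfloor\kappa\ell\rfloor\leq\ell$. Consider the sums $s=\sum_{j=-\ell}^bw_j\theta^j$ and the integers $t$ with $0\leq t\leq\theta^b$. The numbers $y=\theta^\ell(s+t)$ belong to $\Z[\theta]$. Because $\theta^b|\theta_i|^\ell\leq\theta^{b-\kappa\ell}\leq1$ for $i\geq2$, there is $C=C(\theta,B)$ such that $|y|\leq C\theta^{\ell+b}$ and the images of $y$ under the other $d-1$ embeddings have modulus at most $C$.

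We use Garsia's separation argument \cite{Gar62}. The difference of two distinct numbers $y$ has a non-zero integer norm, so they are at least $(2C)^{1-d}$ apart. Hence there are at most $C'\theta^{\ell+b}$ such numbers. Each value of $s$ modulo $1$ accounts for at least $\theta^b$ of them. So $s$ takes at most $C'\theta^\ell$ values modulo $1$. Adding the positions $b+1,\dots,\ell$, we get
$$R_\ell(\theta,B)N^{-2\ell}\leq C'\theta^\ell N^{-\ell-b}\leq C'N\left(\frac\theta{N^{1+\kappa}}\right)^\ell.$$
By hypothesis $N^{1+\kappa}>\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\mu=\mu_{\theta,N}$, $L=(N-1)/(\theta-1)<1$ and $\eta=1-L$. We recall the geometry of $X$. It lies in $[0,L]$, contains both endpoints, and is symmetric about $L/2$. Its gaps have length at most $\eta/\theta$. Distinct cylinders of level $n$ are at least $\eta\theta^{-n}$ apart. Each $x\in X$ has a unique digit sequence. We write $\sigma x=\theta x-\epsilon_1(x)$ for the shift, and $x\sim y$ if the digits of $x,y\in X$ differ in only finitely many places.

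For a finite positive measure $\Gamma$ on $\R$, the frame operator
$$K_\Gamma f=\int\ip f{e_\lambda}e_\lambda\,d\Gamma(\lambda)$$
is a positive compact operator on $L^2(\mu)$. Let $\cK$ be the convex cone of these operators, and let $\overline\cK$ be its closure in the weak$^*$ topology of the bounded operators. We will find in $\overline\cK$ operators comparable to $I-P_n$, where $P_n$ is the projection onto the functions of the first $n$ digits, and then glue them into a frame.

\begin{lemma}\label{lem3}
Let $\gamma\in\R$. For $\mu$-almost every $x\in X\cap(X+\gamma)$ we have $x\sim x-\gamma$.
\end{lemma}

\begin{proof}
For $v\in[\eta/\theta,L]$, the interval $I_v=(v-\eta,v)$ meets $X$. Indeed, either it contains $0$, or it lies in $[0,L]$ and is longer than every gap. Thus $\mu(I_v)>0$, and by continuity in $v$ there is $c>0$ with $\mu(I_v)\geq c$ for all these $v$.

Suppose $x$ and $y=x-\gamma$ are in $X$ and $x\not\sim y$. For infinitely many $n$ we have $\epsilon_{n+1}(x)\neq\epsilon_{n+1}(y)$, and then $v=\sigma^nx-\sigma^ny$ satisfies $\eta/\theta\leq|v|\leq L$. Assume $v>0$; the other case follows by reflection. Let $x_n,y_n$ be the left endpoints of the level $n$ cylinders of $x,y$, so that $\gamma=x_n-y_n+\theta^{-n}v$. For $u\in X\cap I_v$, the point $x_n+\theta^{-n}u$ is in the cylinder of $x$, while
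$$x_n+\theta^{-n}u-\gamma=y_n+\theta^{-n}(u-v)\in(y_n-\eta\theta^{-n},y_n).$$
This interval does not meet $X$. So, for infinitely many $n$, the relative measure of $X+\gamma$ in the level $n$ cylinder of $x$ is at most $1-c$. By the martingale convergence theorem, this happens only on a null subset of $X+\gamma$.
\end{proof}

The next lemma is a weighted form of Strichartz's Fourier asymptotics for fractal measures \cite{Str90}.

\begin{lemma}\label{lem4}
Let $\varphi$ be a finitely supported function on $\R$, and suppose $h(\lambda)=\sum_\gamma\varphi(\gamma)e(-\gamma\lambda)$ is non-negative on $\R$. Then the operator
$$S_\varphi f(x)=\sum_{y\sim x}\varphi(x-y)f(y)$$
belongs to $\overline\cK$. In particular $I\in\overline\cK$.
\end{lemma}

\begin{proof}
Put $T_\gamma f(x)=f(x-\gamma)$ if $x-\gamma\in X$ and $x-\gamma\sim x$, and $T_\gamma f(x)=0$ otherwise. Changes of finitely many digits preserve $\mu$, so $T_\gamma$ is a contraction. We have $S_\varphi=\sum_\gamma\varphi(\gamma)T_\gamma$.

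Let $\Delta(u)=\max(0,1-|u|/\eta)$, and let $\omega\geq0$ be the Fej\'er kernel on $\R$ with $\int\omega(\lambda)e(\lambda u)\,d\lambda=\Delta(u)$. The finite positive measure
$$d\Gamma_n(\lambda)=N^n\theta^{-n}\,\omega(\theta^{-n}\lambda)\,h(\lambda)\,d\lambda$$
has frame operator $K_{\Gamma_n}=\sum_\gamma\varphi(\gamma)U_{n,\gamma}$, where
$$U_{n,\gamma}f(x)=N^n\int\Delta(\theta^n(x-\gamma-y))f(y)\,d\mu(y).$$
An open interval of length $2\eta\theta^{-n}$ meets at most two cylinders of level $n$. So $U_{n,\gamma}$ has norm at most $2$ on $L^\infty(\mu)$ and on $L^1(\mu)$, hence on $L^2(\mu)$.

Let $f$ depend on finitely many digits, and put $g(u)=\int\Delta(u-v)\,d\mu(v)$. If $x-\gamma\notin X$, then $U_{n,\gamma}f(x)=0$ for large $n$. If $x-\gamma\in X$ and $x-\gamma\sim x$, then only the cylinder of $x-\gamma$ contributes to the integral, and for large $n$
$$U_{n,\gamma}f(x)=f(x-\gamma)\,g(\sigma^n(x-\gamma))=f(x-\gamma)\,g(\sigma^nx).$$
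By Lemma \ref{lem3} these two cases cover almost every $x$. So $U_{n,\gamma}f-(T_\gamma f)(g\circ\sigma^n)\to0$ in $L^2(\mu)$, by bounded convergence. Since the digits are independent, $g\circ\sigma^n$ tends weak$^*$ in $L^\infty(\mu)$ to the constant $c_0=\int g\,d\mu>0$. Hence the bounded sequence $K_{\Gamma_n}$ tends to $c_0S_\varphi$ in the weak operator topology, and therefore in the weak$^*$ topology. The choice $h=1$ gives $I\in\overline\cK$.
\end{proof}

\begin{lemma}\label{lem5}
Suppose $\theta$ is $N$-independent. For every $n\geq0$ there is $S_n\in\overline\cK$ with
\begin{equation}\label{eqSn}
\tfrac13(I-P_n)\leq S_n\leq I-P_n.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_j$ be the projection which averages over the $j$-th digit, and let $p_j=I-E_j$. Put $q=(2N-1)/(3N-1)<2/3$, and for $k\leq M$ let
$$Q_{k,M}=\prod_{j=k+1}^M(E_j+qp_j).$$
We claim that $p_kQ_{k,M}\in\overline\cK$ for $1\leq k\leq M$.

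We use two non-negative trigonometric polynomials. The first one concentrates on the zeros of the mask. With the Fej\'er kernel $\Phi_T(x)=\sum_t\max(0,1-|t|/T)e(-tx)$, it is
$$h_T(x)=\frac1N\sum_{i=1}^{N-1}\Phi_T\Big(x-\frac iN\Big)=\sum_{t\in\Z}a_T(t)e(-tx).$$
As $T\to\infty$, $a_T(t)$ tends to $\delta_{t,0}-1/N$ for $|t|<N$. So the $N\times N$ matrix $(a_T(\epsilon-\epsilon'))_{\epsilon,\epsilon'\in B}$, acting on the $k$-th digit, tends to $p_k$. The second polynomial is
$$h^\circ(x)=\frac1{3N-1}\Big(2N+\sum_{0<|t|<N}e(-tx)\Big)=\sum_{|t|<N}a^\circ(t)e(-tx).$$
The matrix $(a^\circ(\epsilon-\epsilon'))$, acting on the $j$-th digit, is
$$\frac{(2N-1)I+NE_j}{3N-1}=E_j+qp_j.$$

Apply Lemma \ref{lem4} to the Riesz product
$$h(\lambda)=h_T(\lambda\theta^{-k})\prod_{j=k+1}^Mh^\circ(\lambda\theta^{-j}).$$
Its coefficient $\varphi(\gamma)$ is the sum of $a_T(t)\prod_ja^\circ(t_j)$ over all representations $\gamma=t\theta^{-k}+\sum_{j=k+1}^Mt_j\theta^{-j}$ with $t\in\Z$ and $|t_j|<N$. Put $t_j=0$ for the other indices $j\neq k$.

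Let $x\sim y$ and $\delta_j=\epsilon_j(x)-\epsilon_j(y)$. A representation of $\gamma=x-y$ gives
$$\sum_{j\neq k}(\delta_j-t_j)\theta^{k-j}=t-\delta_k\in\Z,\qquad|\delta_j-t_j|\leq2N-2.$$
By $N$-independence, $t_j=\delta_j$ for all $j\neq k$, and then $t=\delta_k$. Thus
$$\varphi(x-y)=a_T(\delta_k)\prod_{j=k+1}^Ma^\circ(\delta_j)$$
if $\delta_j=0$ for all $j\notin\{k,\dots,M\}$, and $\varphi(x-y)=0$ otherwise. So $S_\varphi$ is the tensor product of the matrices above, acting on the digits $k,\dots,M$. Letting $T\to\infty$ proves the claim.

Since $Q_{k,M}-Q_{k-1,M}=(1-q)p_kQ_{k,M}$, we obtain
$$I-Q_{n,M}=(1-q)\sum_{k=n+1}^Mp_kQ_{k,M}\in\overline\cK.$$
As $M\to\infty$ these operators increase strongly to some $S_n\in\overline\cK$.

The space $L^2(\mu)$ is the orthogonal sum, over the finite sets $J$ of positive integers, of the subspaces on which $p_j=I$ for $j\in J$ and $p_j=0$ for $j\notin J$. On such a subspace $S_n$ is the scalar $1-q^\nu$, where $\nu$ is the number of elements of $J$ larger than $n$. On the same subspace $I-P_n$ is $0$ if $\nu=0$ and $1$ otherwise. This gives \eqref{eqSn}.
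\end{proof}

We pass from weak$^*$ approximation to norm approximation by a convexity argument, like the one used to construct quasicentral approximate units \cite{Arv77}. Put $P_{-1}=0$ and $S_{-1}=I$, so that \eqref{eqSn} also holds for $n=-1$. Let $n_0=-1$ and $n_1=0$.

Suppose $n_i<n_{i+1}$ have been chosen, and consider the convex set
$$\cK-\operatorname{conv}\{P_MS_{n_i}P_M:M\geq n_{i+1}\}.$$
It consists of compact operators. Its weak$^*$ closure contains $0$, because $S_{n_i}\in\overline\cK$ and $P_MS_{n_i}P_M\to S_{n_i}$. The dual of the space of compact operators is the trace class, so $0$ is in the weak closure of this set within the compact operators. By Mazur's theorem, $0$ is in its norm closure.

Hence there are a finite positive measure $\Gamma^{(i)}$, an integer $n_{i+2}>n_{i+1}$, and a convex combination $C_i$ of the operators $P_MS_{n_i}P_M$ with $n_{i+1}\leq M\leq n_{i+2}$, such that
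$$\|K_{\Gamma^{(i)}}-C_i\|\leq\frac{2^{-i}}{12}.$$
By \eqref{eqSn},
$$\tfrac13(P_{n_{i+1}}-P_{n_i})\leq C_i\leq P_{n_{i+2}}-P_{n_i}.$$
Summing over $i\geq0$ gives $\frac13I\leq\sum_iC_i\leq2I$. Therefore the $\sigma$-finite measure $\Gamma=\sum_i\Gamma^{(i)}$ satisfies \eqref{eqframe} with $A_1=1/6$ and $A_2=13/6$. By Theorem \ref{thFS}, $\mu$ has a Fourier frame.

It remains to show that \eqref{eqthree} implies $N$-independence. Let $H=2N-2$ and $K=8N$. Suppose $P(z)=\sum_{j\neq0}c_jz^j$ is non-zero, has integer coefficients with $|c_j|\leq H$, and $P(\theta)=t\in\Z$. Then $P(z_i)=t$ for $i=1,2,3$.

Let $b$ be the largest positive index with $c_b\neq0$, and let $a$ be the largest positive index with $c_{-a}\neq0$. We put $b=0$, respectively $a=0$, if there is no such index. If $b\geq1$, then
$$|t|=|P(z_1)|\geq|z_1|^b\Big(1-\frac H{|z_1|-1}\Big)\geq\frac{|z_1|^b}2.$$
In the same way, $|t|\geq|z_3|^{-a}/2$ if $a\geq1$. In particular $t\neq0$. Evaluating at $z_2$ and using \eqref{eqthree},
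$$|t|\leq Hb\Big(\frac{|z_1|}K\Big)^b+Ha\Big(\frac1{K|z_3|}\Big)^a\leq2H|t|\big(bK^{-b}+aK^{-a}\big)\leq\frac{4H}K|t|<|t|.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
If a power of $\theta$ is quadratic, then a power of $\theta^r$ is a quadratic unit, and Theorem \ref{th2}(a) applies.

Suppose next that the conjugates of $\theta$ have at least three distinct moduli. Choose conjugates $z_1$ of maximal modulus, $z_3$ of minimal modulus, and $z_2$ of intermediate modulus. Since $\theta$ is a unit, $|z_1|>1>|z_3|$. For large $r$ we have $\theta^r>N$, and the conjugates $z_1^r,z_2^r,z_3^r$ of $\theta^r$ satisfy \eqref{eqthree}. So Theorem \ref{th3} applies.

In the remaining case there are exactly two moduli, $\theta$ and some $\rho<1$. We show that a power of $\theta$ is then quadratic or complex cubic, which completes the proof. The argument is classical; compare \cite{Boy94,Mig84}.

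Let $\theta'$ be a conjugate with $|\theta'|=\theta$, so that $\theta'\overline{\theta'}=\theta^2$. For every automorphism $\pi$ of the splitting field, $|\pi(\theta')|\,|\pi(\overline{\theta'})|=|\pi(\theta)|^2$. All three moduli lie in $\{\theta,\rho\}$, so $|\pi(\theta')|=|\pi(\theta)|$. Thus all conjugates of the algebraic integer $\theta'/\theta$ have modulus $1$, and by Kronecker's theorem it is a root of unity. Consequently some power $\beta=\theta^s$ is a Pisot unit whose other conjugates all have modulus $\rho^s$.

Suppose $z$ and $z'\notin\{z,\overline z\}$ are two of these other conjugates. Apply to $z\overline z=z'\overline{z'}$ an automorphism which sends $z$ to $\beta$. The left side gets modulus at least $\beta\rho^s$ and the right side gets modulus $\rho^{2s}$, which is impossible. So $\beta$ is quadratic or complex cubic.
\end{proof}

\section{Examples}

\begin{example}\label{ex1}
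The two-digit Cantor measures with scales
$$1+\sqrt2,\qquad\frac{3+\sqrt5}2,\qquad2+\sqrt3,\qquad2+\sqrt5$$
have no Fourier frames, by Theorem \ref{th2}(a). No power of any of these numbers is rational. Their powers give examples of arbitrarily small dimension. Since the theorem excludes all frame measures, no construction of weighted exponentials, by Cuntz dilations or otherwise, can produce a frame for these measures.
\end{example}

\begin{example}\label{ex2}
For a complex cubic Pisot unit we have $\kappa=1/2$, so Theorem \ref{th2}(b) excludes frames in dimension larger than $2/3$. With two digits this covers the units with $2<\theta<2\sqrt2$, such as the real root $2.2055\ldots$ of $z^3-2z^2-1$.

There are also two-digit examples of arbitrarily large degree. Let $n\geq2$, and let $\theta_n\in(2,2+2^{-n})$ be the root of $z^n(z-2)=1$. By Rouch\'e's theorem on circles of radius slightly larger than $1$, the other $n$ roots lie in the closed unit disc. None of them is on the unit circle, where $|z-2|=1$ forces $z=1$. So $\theta_n$ is a Pisot unit of degree $n+1$.

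Suppose one of these $n$ roots satisfies $|z|\geq1-n^{-4}$. Then $|z-2|=|z|^{-n}=1+O(n^{-3})$. Since $|z-2|^2\geq1+|z-1|^2$ in the unit disc, we get $|z-1|=O(n^{-3/2})$. Hence $z^n(z-2)=-1+O(n^{-1/2})$, which is impossible for large $n$. So $\kappa(\theta_n)\geq n^{-4}/\log3$, and $2^{1+\kappa(\theta_n)}>\theta_n$ for large $n$.

\begin{corollary}
For all large $n$, the measure $\mu_{\theta_n,2}$ has no Fourier frame. These measures converge weakly to the Lebesgue measure on $[0,1]$.
\end{corollary}
\end{example}

\begin{example}\label{ex3}
The polynomial $z^3-2z^2-z+1$ has the roots
$$\alpha=2.2469\ldots,\qquad z_2=-0.8019\ldots,\qquad z_3=0.5549\ldots$$
So $\alpha$ is a Pisot unit, and $\kappa(\alpha^r)=0.2726\ldots$ for all $r\geq1$. Since $2^{1+\kappa}>\alpha$, the measure $\mu_{\alpha,2}$ has no Fourier frame. On the other hand, \eqref{eqthree} holds for $\alpha^r$ as soon as $8N\leq|z_2/z_3|^r$, and $|z_2/z_3|=1.4450\ldots>\alpha^{0.45}$. So $\mu_{\alpha^r,2}$ has a Fourier frame for $r\geq8$. If we fix the scale and vary the number of digits, we get the following transition.

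\begin{corollary}
Let $\theta=\alpha^r$ with $r$ large, and let $2\leq N<\theta$. The measure $\mu_{\theta,N}$ has a Fourier frame if its dimension is at most $0.45$. It has none if its dimension is at least $0.79$.
\end{corollary}
\end{example}

\begin{example}\label{ex4}
For a Salem number $\theta$, take $z_1=\theta$, $z_3=1/\theta$, and $z_2$ on the unit circle in \eqref{eqthree}.

\begin{corollary}
If $\theta$ is a Salem number and $2\leq N\leq\theta/8$, then $\mu_{\theta,N}$ has a Fourier frame.
\end{corollary}

None of these measures is spectral, by \cite{DHL14}. Powers of Salem numbers are Salem numbers. So the powers of a fixed Salem number give measures with frames in dimensions arbitrarily close to $1$. By Theorem \ref{th2}(b), this is impossible for the powers of a fixed irrational Pisot number.
\end{example}

\begin{remark}\label{remopen}
Theorems \ref{th1} and \ref{th3} do not decide the scales for which coincidences modulo $1$ occur but are rare, or for which we cannot prove that they are absent. In particular we do not know whether $\mu_{\theta,2}$ has a Fourier frame for a general complex cubic unit $\theta>2\sqrt2$; this is the family excluded from Theorem \ref{th4}. We also do not know where the transition in Example \ref{ex3} takes place.
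\end{remark}

\end{document}
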